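\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Beurling integers with large jumps]{Beurling integers with RH and large jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Broucke, Debruyne, and Vindas that some Beurling number system satisfies $\pi(x)=\Li(x)+O(\sqrt{x})$ and $N(x)=\rho x+\Omega_{\pm}\bigl(x\exp(-c\sqrt{\log x\log\log x})\bigr)$ for every $c>2\sqrt{2}$. Our primes are given by an explicit rounding formula, which forces many generalized integers to coincide. The pigeonhole principle and one Gaussian average replace saddle-point analysis and random approximation. The proof covers every $c>2$, and an appendix reaches the optimal range $c>1$ with the same example.
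\end{abstract}

\maketitle

\section{Introduction}

In \cite{BDV}, F.~Broucke, G.~Debruyne, and J.~Vindas showed that the integers of a Beurling number system can be very irregular even when its primes obey the Riemann hypothesis (RH). A system of generalized primes \cite{Beurling,DZ} is an unbounded real sequence $1<p_{1}\le p_{2}\le\dots$. Its generalized integers are $1$ and the products $p_{j_1}\cdots p_{j_m}$ with $j_1\le\dots\le j_m$, each choice of indices being counted once. We write $\pi(x)$ and $N(x)$ for the numbers of generalized primes and integers in $[1,x]$, and $f=\Omega_{\pm}(g)$ when $\liminf f/g<0<\limsup f/g$ at infinity. Their result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BDV}}]
\label{th: BDV}
There is a Beurling number system with $\pi(x)=\Li(x)+O(\sqrt{x})$ whose integers have an asymptotic density $\rho>0$ and satisfy
\begin{equation}
\label{eq: oscillation}
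N(x)=\rho x+\Omega_{\pm}\bigl(x\exp(-c\sqrt{\log x\log\log x})\bigr)
\end{equation}
for every $c>2\sqrt{2}$.
\end{theorem}

Only the constant can be improved here. Indeed, T.~W.~Hilberdink and M.~L.~Lapidus \cite{HL} proved that an estimate
\begin{equation}
\label{eq: PNT}
\pi(x)=\Li(x)+O(x^{\theta})
\end{equation}
with $\theta<1$ implies $N(x)=\rho x+O\bigl(x\exp(-c\sqrt{\log x\log\log x})\bigr)$ for some $\rho,c>0$.

The proof in \cite{BDV} starts from a continuous prime measure and estimates a Perron integral along the steepest paths through a growing number of saddle points. The measure is then discretized by the probabilistic method of H.~G.~Diamond, H.~L.~Montgomery, and U.~M.~A.~Vorhauer \cite{DMV}, and further primes are added to correct the argument of the zeta function. Broucke and Vindas \cite{BV} improved the discretization and so reduced the error $O(\sqrt{x})$ to $O(1)$. The optimal constant in \eqref{eq: oscillation} was found in \cite{BDV2}, again by saddle-point analysis and random approximation.

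The purpose of this article is to prove Theorem \ref{th: BDV} without either technique. We use the normalization
\[
\Li(x)=\int_{1}^{x}\frac{1-u^{-1}}{\log u}\dif u,
\]
which differs from the usual logarithmic integral by $O(\log\log x)$. Fix $0\le\theta<1$ and let $\MT=\{2^{2^{k}}:k\ge0\}=\{2,4,16,256,\dots\}$. For $j\ge1$, define $q_j$, $T_j$, and $p_j$ by
\begin{equation}
\label{eq: definition}
\Li(q_{j})=j,\qquad T_{j}=\min\{T\in\MT: T\ge q_{j}^{1-\theta}\},\qquad \log p_{j}=\frac{\lfloor T_{j}\log q_{j}\rfloor}{T_{j}}.
\end{equation}
Throughout the article, $c_{\theta}=\sqrt{2(1-\theta)}$.

\begin{theorem}
\label{th: main}
The generalized primes $p_j$ in \eqref{eq: definition} satisfy \eqref{eq: PNT}. Their integers have an asymptotic density $\rho>0$, and \eqref{eq: oscillation} holds for every $c>2c_{\theta}$.
\end{theorem}

The case $\theta=1/2$ is Theorem \ref{th: BDV}, in the wider range $c>2$. The case $\theta=0$ gives the error $O(1)$ of \cite{BV}, with $c>2\sqrt{2}$. The proof has two steps. A counting argument shows that $N$ has large jumps, and a general lemma shows that under \eqref{eq: PNT} large jumps force oscillation of both signs. Beyond basic analysis we use only the Wiener--Ikehara theorem, to obtain the density. In Appendix \ref{appendix}, which is not needed for these theorems, we extend the range to $c>c_{\theta}$ when $\theta>0$.

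Several ingredients come from earlier work. The continuous example of \cite{BDV2} makes the primes below $Y$ resonate at a frequency near $Y^{1-\theta}$, and our rounding uses the same scales. Defining primes by inverting a continuous distribution function goes back to Diamond \cite{DiamondSharp}. Coincidences among generalized integers were used by R.~Olofsson \cite{Olofsson} to obtain lower bounds of logarithmic size for the remainder in $N$. Our count is the standard lower bound for friable (smooth) integers, with parameters balanced as in the analysis of factoring algorithms; see \cite{CEP,Dixon}. Finally, playing a one-sided bound against the regularity of a Mellin transform is the idea behind Landau's oscillation theorem \cite[Section 15.1]{MV}.

The counting step also bears on the problem, originating with P.~Malliavin \cite{Malliavin}, of finding the best remainder for $N$ when $\pi(x)=\Li(x)+O(x\exp(-b\log^{\alpha}x))$ with $0<\alpha<1$. It was shown in \cite{BDV2} that the exponent $\alpha/(1+\alpha)$ in Diamond's remainder \cite{Diamond} is optimal. Remark \ref{rem: Malliavin} recovers this in a few lines.

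\section{Setup and overview of the example}
\label{sec: setup}

We begin with the reason for \eqref{eq: definition}. The error term in \eqref{eq: PNT} leaves room to move all primes up to $Y$ into the geometric progression $\{\e^{k/T}:k\in\Z\}$, where $T=Y^{1-\theta}$. This progression is closed under multiplication, so it then contains every integer composed of those primes. Near $x=Y^{m}$, such integers make up a proportion of roughly $m^{-m}$ of all integers, yet they have only about $T$ values available. Some value must therefore be taken roughly $xm^{-m}/T$ times. The choice $m^{m}\approx T$ produces the function in \eqref{eq: oscillation}. The progressions belonging to $T\in\MT$ are nested, so one number system serves for infinitely many $Y$.

We first check that the rounding is harmless for the primes.

\begin{lemma}
\label{lem: primes}
The sequence $(p_j)_j$ is a system of generalized primes satisfying \eqref{eq: PNT}.
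\end{lemma}

\begin{proof}
Since $T_{j}$ divides $T_{j+1}$, the sequence is non-decreasing. As $0<\Li'\le1$, we have $q_{1}\ge2$, whence $\log p_{1}\ge1/2$. Moreover,
\begin{equation}
\label{eq: displacement}
p_{j}\le q_{j}\le p_{j}\e^{1/T_{j}}\le p_{j}+2p_{j}/T_{j}\le p_{j}+2p_{j}^{\theta}.
\end{equation}
There are exactly $\lfloor\Li(x)\rfloor$ numbers $q_{j}\le x$, so
\[
\Li(x)-1\le\pi(x)\le\Li(x+2x^{\theta})\le\Li(x)+2x^{\theta}.\qedhere
\]
\end{proof}

\section{The jumps}
\label{sec: jumps}

We now make the count from the previous section precise.

\begin{lemma}
\label{lem: jumps}
Along some sequence $x\to\infty$, the system \eqref{eq: definition} satisfies
\[
N(x)-N(x^{-})\ge x\exp\bigl(-(c_{\theta}+o(1))\sqrt{\log x\log\log x}\bigr).
\]
\end{lemma}

\begin{proof}
Let $T\in\MT$ be large, and set
\[
Y=T^{1/(1-\theta)},\qquad L=\log T,\qquad \eps=1/\log L,\qquad m=\lfloor\eps L\rfloor.
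\]
Let $J=\{j:Y^{1-\eps}<q_{j}\le Y\}$. By partial summation,
\[
\sum_{j\in J}\frac{1}{p_{j}}\ge\sum_{j\in J}\frac{1}{q_{j}}=\log\frac{1}{1-\eps}+O(Y^{\eps-1})\ge\eps,
\]
since $Y^{\eps-1}=o(\eps^{2})$. Let $\MM$ be the multiset of generalized integers $p_{j_1}\cdots p_{j_m}$ with all $m$ indices in $J$. Then
\begin{equation}
\label{eq: mass}
\sum_{n\in\MM}\frac{1}{n}\ge\frac{1}{m!}\Bigl(\sum_{j\in J}\frac{1}{p_{j}}\Bigr)^{m}\ge\Bigl(\frac{\eps}{m}\Bigr)^{m}\ge L^{-m}\ge\frac{1}{T}.
\end{equation}
Uniformly for $n\in\MM$, we have $\log n\sim m\log Y\sim L^{2}/((1-\theta)\log L)$ as $T\to\infty$. Thus $\log\log n\sim2\log L$, and
\begin{equation}
\label{eq: size}
\log n\le L^{2},\qquad c_{\theta}\sqrt{\log n\log\log n}\sim2L.
\end{equation}

If $j\in J$, then $T_{j}$ divides $T$, so $T\log p_{j}\in\Z$. Hence, for $n\in\MM$, the number $T\log n$ is a positive integer not exceeding $TL^{2}$. By the pigeonhole principle, a single value $x$ of $n$ contributes at least $(TL)^{-2}$ to the first sum in \eqref{eq: mass}. For this $x$,
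\[
\frac{N(x)-N(x^{-})}{x}\ge\frac{1}{(TL)^{2}}=\exp\bigl(-(2+o(1))L\bigr),
\]
and \eqref{eq: size} finishes the proof.
\end{proof}

\section{Oscillation of both signs: proof of Theorem \ref{th: main}}
\label{sec: signs}

At a large jump, $|N(x)-\rho x|$ is large on at least one side. It remains to see that both signs occur. For this we consider an arbitrary Beurling system satisfying \eqref{eq: PNT}.

Fix $0<\kappa<\min\{1/2,1-\theta\}$. Since $\int_{1}^{\infty}x^{-s}\dif\Li(x)=\log(s/(s-1))$, the Euler product gives, for $\Re s>1$,
\[
\zeta(s)=\int_{1^{-}}^{\infty}x^{-s}\dif N(x)=\frac{s}{s-1}\e^{H(s)},
\]
where
\[
H(s)=s\int_{1}^{\infty}\frac{\pi(x)-\Li(x)}{x^{s+1}}\dif x+\sum_{j\ge1}\sum_{\nu\ge2}\frac{p_{j}^{-\nu s}}{\nu}.
\]
By \eqref{eq: PNT}, $H$ is analytic and $O(|s|)$ on $\Re s\ge1-\kappa$. Put $\rho=\e^{H(1)}>0$. The Wiener--Ikehara theorem \cite[Section 8.3]{MV} states that a non-decreasing function is asymptotic to $\rho x$ if its Mellin--Stieltjes transform converges for $\Re s>1$ and, after subtraction of $\rho/(s-1)$, extends continuously to $\Re s\ge1$. Hence $N(x)\sim\rho x$.

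Set $B=\sup_{x\ge1}N(x)/x$ and $E(u)=\e^{-u}N(\e^{u})-\rho$ for $u\ge0$, so that $|E|\le B$. For $\Re z>0$,
\begin{equation}
\label{eq: Laplace}
F(z):=\int_{0}^{\infty}E(u)\e^{-zu}\dif u=\frac{\zeta(1+z)}{1+z}-\frac{\rho}{z}=\frac{\e^{H(1+z)}-\rho}{z}.
\end{equation}
Thus $F$ continues analytically to $\Re z\ge-\kappa$, where $|F(z)|\le\exp(O(1+|z|))$.

Given $c>0$, let $g(u)=\exp(-c\sqrt{u\log u})$ for $u\ge\e$, and $g(u)=g(\e)$ for $0\le u<\e$. The derivative of $\sqrt{u\log u}$ tends to $0$, so
\begin{equation}
\label{eq: g}
g(u)\ll g(U)\e^{\kappa|u-U|/2}\qquad(u,U\ge0).
\end{equation}
Taking $u=0$ shows that $\e^{-\kappa U}\ll g(U)$. The next lemma turns a one-sided bound for $E$ into a two-sided one.

\begin{lemma}
\label{lem: one-sided}
Suppose that a Beurling system satisfies \eqref{eq: PNT} and that \eqref{eq: oscillation} fails for a given $c>0$. Then, for $U\ge1$,
\[
E(U)^{2}\ll\int_{U-1}^{U+1}|E(u)|\dif u\ll g(U).
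\]
\end{lemma}

\begin{proof}
We average $E$ against the Gaussian
\begin{equation}
\label{eq: Gaussian}
\varphi(v)=\frac{\e^{-v^{2}/4}}{2\sqrt{\pi}}=\frac{1}{2\pi\I}\int_{\Re z=\kappa}\e^{z^{2}+vz}\dif z.
\end{equation}
By Fubini's theorem and a shift to the line $\Re z=-\kappa$, which the decay of $\e^{z^{2}}$ permits,
\[
\int_{0}^{\infty}E(u)\varphi(U-u)\dif u=\frac{1}{2\pi\I}\int_{\Re z=\kappa}F(z)\e^{z^{2}+Uz}\dif z\ll\e^{-\kappa U}.
\]
Since \eqref{eq: oscillation} fails, there are a sign and a constant $C>0$ such that $\pm E\le Cg$ on $[0,\infty)$. Then $|E|\le2Cg\mp E$, and \eqref{eq: g} yields
\[
\int_{0}^{\infty}|E(u)|\varphi(U-u)\dif u\le2C\int_{0}^{\infty}g(u)\varphi(U-u)\dif u+O(\e^{-\kappa U})\ll g(U).
\]
This gives the second inequality.

For the first, the monotonicity of $N$ implies
\[
E(v)-E(u)\ge\e^{-u}N(\e^{u})(\e^{u-v}-1)\ge-B(v-u)\qquad(0\le u\le v).
\]
Hence $|E|\ge|E(U)|/2$ on an interval of length $|E(U)|/(2B)\le1/2$, which begins at $U$ if $E(U)>0$ and ends at $U$ if $E(U)<0$. The integral is therefore at least $E(U)^{2}/(4B)$.
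\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
Lemma \ref{lem: primes} gives \eqref{eq: PNT}, and we have just seen that this implies $N(x)\sim\rho x$ with $\rho>0$. Suppose that \eqref{eq: oscillation} fails for some $c>0$. By Lemma \ref{lem: one-sided},
\[
N(x)=\rho x+O\bigl(x\exp(-\tfrac{c}{2}\sqrt{\log x\log\log x})\bigr).
\]
The jumps of $N$ are then bounded by the same error term, and Lemma \ref{lem: jumps} forces $c\le2c_{\theta}$.
\end{proof}

This also completes the proof of Theorem \ref{th: BDV}. We record two variants of the example.

\begin{remark}
Repeated primes are allowed in \cite{BDV}, but they are not essential here. Replace $p_{j}$ by $p_{j}\e^{\eta_{j}}$, choosing $\eta_{j}\in[0,\e^{-j}]$ successively so that the logarithms of the new primes are linearly independent over $\mathbb{Q}$, and reorder. All generalized integers are now distinct. Each prime moves by $O(1)$, so \eqref{eq: PNT} persists. The members of $\MM$ that were equal to $x$ in the proof of Lemma \ref{lem: jumps} now lie in $[x,x\e^{\eta}]$, where $\eta=m\exp(-\Li(Y^{1-\eps}))\le T^{-3}$. Hence $E(\log x+\eta)-E((\log x)^{-})\gg(TL)^{-2}$, and Lemma \ref{lem: one-sided} again gives \eqref{eq: oscillation} for $c>2c_\theta$.
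\end{remark}

\begin{remark}
\label{rem: Malliavin}
Let $0<\alpha<1$ and $b>0$, and replace $q_{j}^{1-\theta}$ in \eqref{eq: definition} by $\exp(b\log^{\alpha}q_{j})$. The proof of Lemma \ref{lem: primes} gives $\pi(x)=\Li(x)+O(x\exp(-b\log^{\alpha}x))$. In the proof of Lemma \ref{lem: jumps}, take $\log Y=(L/b)^{1/\alpha}$ and $m=\lfloor\alpha\eps L\rfloor$. The first sum in \eqref{eq: mass} is now at least $L^{-m}\ge T^{-\alpha}$. It is spread over at most $T^{1+o(1)}$ values $x$, all satisfying $\log x\log\log x\sim(1+\alpha)b^{-1/\alpha}L^{1+1/\alpha}$. At one of them,
\[
\frac{N(x)-N(x^{-})}{x}\ge T^{-1-\alpha-o(1)}=\exp\Bigl(-\bigl((b(1+\alpha))^{\frac{1}{1+\alpha}}+o(1)\bigr)(\log x\log\log x)^{\frac{\alpha}{1+\alpha}}\Bigr).
\]
These are the optimal exponent and constant of \cite{BDV2}. That paper also obtains both signs and a second-order term, which we do not claim here.
\end{remark}

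\appendix

\section{A sharper constant in Theorem \ref{th: main}}
\label{appendix}

The factor $2$ in Theorem \ref{th: main} comes from the square in Lemma \ref{lem: one-sided}. It disappears if we use the periodicity of a partial Euler product instead of a single jump.

\begin{theorem}
\label{th: sharp}
If $0<\theta<1$, the system \eqref{eq: definition} satisfies \eqref{eq: oscillation} for every $c>c_{\theta}$.
\end{theorem}

The threshold $c_\theta$ was first attained in \cite{BDV2}. For $\theta\ge1/2$ it cannot be lowered, since the Hilberdink--Lapidus estimate then holds for every $c<c_{\theta}$ by \cite[Theorem A.1]{BDV}.

\begin{proof}
We keep the notation of Sections \ref{sec: jumps} and \ref{sec: signs}, with $\kappa=\min\{\theta,1-\theta\}/4$, and put $\tau=2\pi T$. Implied constants are independent of $T$. The product $\zeta_{Y}(s)=\prod_{q_{j}\le Y}(1-p_{j}^{-s})^{-1}$ has period $\I\tau$. We first show that $W(z)=\zeta_{Y}(1+z)\e^{-H(1+z)}$ satisfies
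\begin{equation}
\label{eq: W}
|W(z)|\le\exp\bigl(O(1+|z-\I\tau|)\bigr)\qquad(|\Re z|\le\kappa).
\end{equation}
Let
\[
D(x)=\#\{j:q_{j}>Y,\ p_{j}\le x\}-\max\{\Li(x)-\Li(Y),0\}.
\]
The primes with $q_j\le Y$ cancel in $W$ and the higher prime powers contribute $O(1)$ to its logarithm, so in this strip
\[
\log W(z)=\int_{0}^{\log Y}\e^{-zu}\,\frac{1-\e^{-u}}{u}\dif u-(1+z)\int_{1}^{\infty}\frac{D(x)}{x^{z+2}}\dif x+O(1).
\]
The first term is trivially $O(Y^{\kappa})$. Integration by parts shows that it is also $O(Y^{\kappa}/|z|)$, because $(1-\e^{-u})/u$ is bounded and monotone. As $Y^{\kappa}\le T$, this term is $O(1)$ for $|z|\ge T$ and $O(|z-\I\tau|)$ for $|z|<T$.

For the second term, note that $q_{j}>Y$ implies both $T_{j}\ge T^{2}$ and $T_{j}\ge p_{j}^{1-\theta}$, hence $T_{j}\ge Tp_{j}^{2\kappa}$. By \eqref{eq: displacement}, $|D(x)|\le1+2x^{1-2\kappa}/T$. Moreover, $D(x)=0$ for $x\le Y/2$, while $T\le2x^{1-2\kappa}$ for $x>Y/2$. Thus $D(x)\ll x^{1-2\kappa}/T$ for all $x\ge1$, and the second term is $\ll|1+z|/T\ll1+|z-\I\tau|$. This proves \eqref{eq: W}.

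For $\ell=0,1$ and real $v$, it follows from \eqref{eq: W} that
\[
K_{\ell}(v):=\frac{1}{2\pi\I}\int_{\Re z=\kappa}(z+\I\tau)^{\ell}\,W(z+\I\tau)\,\e^{z^{2}+vz}\dif z\ll T^{\ell}\e^{-\kappa|v|},
\]
where we shift to $\Re z=-\kappa$ if $v>0$. By periodicity and \eqref{eq: Laplace},
\[
\zeta_{Y}(1+z)=W(z+\I\tau)\bigl(\rho+(z+\I\tau)F(z+\I\tau)\bigr).
\]
Multiply by $\e^{z^{2}+Uz}/(2\pi\I)$, with $U\ge1$, and integrate over $\Re z=\kappa$. The Dirichlet series of $\zeta_{Y}$ has non-negative coefficients and includes all of $\MM$, so \eqref{eq: Gaussian} gives
\begin{equation}
\label{eq: comparison}
\sum_{n\in\MM}\frac{\varphi(U-\log n)}{n}\le\rho|K_{0}(U)|+\int_{0}^{\infty}|E(u)K_{1}(U-u)|\dif u.
\end{equation}

Suppose now that \eqref{eq: oscillation} fails for some $c>0$. By the integral bound in Lemma \ref{lem: one-sided} and by \eqref{eq: g}, the right side of \eqref{eq: comparison} is
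\[
\ll\e^{-\kappa U}+T\sum_{V=1}^{\infty}g(V)\e^{-\kappa|U-V|}\ll Tg(U).
\]
By \eqref{eq: mass} and \eqref{eq: size}, there is an integer $U$ for which the terms with $U-1<\log n\le U$ contribute $\gg1/(TL^{2})$ to the left side. For this $U$ we have $g(U)\gg(TL)^{-2}$ and $c_{\theta}\sqrt{U\log U}\sim2L$. Letting $T\to\infty$ gives $c\le c_{\theta}$.
\end{proof}

\end{document}
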